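\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Blow-up rates for nonlocal logistic equations]{Blow-up Rates for Fully Nonlinear Nonlocal Logistic Equations with a Sanctuary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\mu$ be the positive solution of $Iu+\mu u=k(x)u^p$ in a bounded domain, where $I$ is a nonlocal Isaacs operator of order $2s$ and $k$ vanishes on a sanctuary $\Omega_0$. Galise and Kitano showed that $u_\mu$ blows up on the two scales $M_\mu=\|u_\mu\|_\infty$ and $M_\mu^{1/p}$ as $\mu\uparrow\lambda(\Omega_0)$. We determine the size of $M_\mu$. If $k$ vanishes like the power $\alpha$, and the principal eigenfunction of $\Omega_0$ like the power $\beta$, of the distance to $\partial\Omega_0$, then
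\[
M_\mu\asymp(\lambda(\Omega_0)-\mu)^{-\max\{p,q\}/(p-1)},\qquad q=\alpha+2s+(p-1)\beta,
\]
with a logarithmic correction exactly when $q=p$. For an arbitrary operator in the class and an interior sanctuary, we obtain a formula for $\lambda(\Omega_0)-\mu$ that is sharp up to a logarithmic factor. We also extend both known profiles up to a boundary layer. For the fractional Laplacian we identify the layer and the exact constant in all three regimes, and we show that for Isaacs operators such a constant need not exist.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the growth of the positive viscosity solution of
\begin{equation}\label{e1}
\left\{
\begin{aligned}
Iu+\mu u&=k(x)u^p&&\text{in }\Omega,\\
u&=0&&\text{in }\R^n\setminus\Omega,
\end{aligned}
\right.
\end{equation}
as $\mu$ approaches the upper end of the existence interval. Here $\Omega$ is a bounded $C^2$ domain, $p>1$, and
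\[
Iu(x)=\inf_{a\in A}\sup_{b\in B}\int_{\R^n}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)K_{a,b}(y)\,dy .
\]
Throughout, we work under the hypotheses of Galise--Kitano \cite{GK}, whose labels we keep. The kernels are measurable and even, and for some $s\in(0,1)$ and $0<\lambda\le\Lambda$,
\begin{equation}\tag{H1}\label{H1}
\lambda|y|^{-n-2s}\le K_{a,b}(y)\le\Lambda|y|^{-n-2s}.
\end{equation}
The coefficient $k\in C(\overline\Omega)$ has a sanctuary, that is, a $C^2$ domain $\Omega_0\subsetneq\Omega$ with
\begin{equation}\tag{K2}\label{K2}
k=0\ \text{ on }\overline{\Omega_0}\cap\Omega,\qquad k>0\ \text{ in }\Omega\setminus\overline{\Omega_0}.
\end{equation}
Let $\lambda(D)$ be the positive principal half-eigenvalue of $I$ in $D$; see \cite{QSX}. Put $\lambda_0=\lambda(\Omega_0)$, and let $\phi$ be the positive eigenfunction in $\Omega_0$, extended by zero and normalized by $\max\phi=1$.

By \cite[Theorems~1.1 and~1.3]{GK}, problem \eqref{e1} has a unique positive solution $u_\mu$ for $\lambda(\Omega)<\mu<\lambda_0$. As $\mu\uparrow\lambda_0$, one has $M_\mu:=\|u_\mu\|_{L^\infty}\to\infty$ and
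\begin{equation}\label{GKlimits}
\frac{u_\mu}{M_\mu}\to\phi,\qquad \frac{u_\mu}{M_\mu^{1/p}}\to\Bigl(\frac{I\phi}{k}\Bigr)^{1/p},
\end{equation}
the first uniformly in $\R^n$ and the second locally uniformly in $\Omega\setminus\overline{\Omega_0}$. These limits leave the size of $M_\mu$ undetermined. They also do not describe the transition at $\partial\Omega_0$, where the first profile vanishes and the second is infinite. We address both questions.

The answers depend on how fast $k$ vanishes. We write
\[
\eps=\lambda_0-\mu,\qquad d(x)=\dist(x,\partial\Omega_0),
\]
and we assume that, for a continuous nondecreasing function $\kappa:(0,\infty)\to(0,\infty)$,
\begin{equation}\tag{K3}\label{K3}
\kappa(d)\le k\le C\kappa(d)\quad\text{in }\Omega\setminus\overline{\Omega_0}.
\end{equation}
Let $\Phi^-(r)$ and $\Phi^+(r)$ be the minimum and the maximum of $\phi$ on $\Omega_0\cap\{d=r\}$. Both are increasing on an interval $(0,\delta_0]$ fixed in Section~\ref{s2}. With $t=M_\mu^{p-1}$, define
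\begin{equation}\label{defD}
\theta^\pm(r)=\min\Bigl\{1,\bigl(t\,\kappa(r)\,r^{2s}\,\Phi^\pm(r)^{p-1}\bigr)^{-1/p}\Bigr\},\qquad
\D^\pm=\int_0^{\delta_0}\theta^\pm(r)\,dr .
\end{equation}
Our main result identifies $\eps$ with these integrals. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants independent of $\mu$.

\begin{thm}\label{thm-main}
Assume \eqref{H1}, \eqref{K2} and \eqref{K3}. For $\mu$ close to $\lambda_0$,
\begin{equation}\label{main1}
c\,\D^+\le\lambda_0-\mu\le C\,\D^- .
\end{equation}
In particular, $\lambda_0-\mu\asymp\D^-$ whenever $\Phi^+\le C\Phi^-$. If $\Omega_0\Subset\Omega$, then, with no condition on $\Phi^\pm$,
\begin{equation}\label{main2}
c\,\D^-\,|\log\D^-|^{-n-3}\le\lambda_0-\mu\le C\,\D^- .
\end{equation}
\end{thm}

For instance, $\kappa(r)=e^{-1/r}$ gives $\log M_\mu\asymp1/\eps$ for every operator, because $cr^{2s}\le\Phi^\pm(r)\le1$. For power laws there is a phase transition. We call $I$ \emph{dilation invariant} if $I[w(r\,\cdot)]=r^{2s}(Iw)(r\,\cdot)$ for all $r>0$. In that case, for each unit vector $e$ there is a unique $\beta(e)\in(0,2s)$ such that $I$ annihilates $(x\cdot e)_+^{\beta(e)}$ in $\{x\cdot e>0\}$; see Lemma~\ref{lem-decay}.

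\begin{thm}\label{thm-power}
Assume \eqref{H1} and \eqref{K2}, and let $k\asymp d^\alpha$ in $\Omega\setminus\overline{\Omega_0}$ with $\alpha>0$.
\begin{enumerate}
\item[(i)] If $\phi\asymp d^\beta$ in $\Omega_0$ and $q=\alpha+2s+(p-1)\beta$, then, as $\mu\uparrow\lambda_0$,
\[
M_\mu\asymp
\begin{cases}
\eps^{-p/(p-1)}&\text{if }q<p,\\
\bigl(\eps^{-1}|\log\eps|\bigr)^{p/(p-1)}&\text{if }q=p,\\
\eps^{-q/(p-1)}&\text{if }q>p.
\end{cases}
\]
This applies with $\beta=s$ to every linear $I$ and to every Isaacs operator with homogeneous kernels. It applies to each Pucci operator $\M^\pm$ with its own exponent $\beta\equiv\beta(e)$.
\item[(ii)] If $I$ is dilation invariant and $\Omega_0\Subset\Omega$, then, with $q=\alpha+2s+(p-1)\max_e\beta(e)$,
\[
\lim_{\mu\uparrow\lambda_0}\frac{\log M_\mu}{|\log\eps|}=\frac{\max\{p,q\}}{p-1}.
\]
\end{enumerate}
\end{thm}

Next we strengthen \eqref{GKlimits}. Define the length $\ell=\ell_\mu$, which tends to zero, by
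\begin{equation}\label{defl}
t\,\kappa(\ell)\,\ell^{2s}\,\Phi^-(\ell)^{p-1}=1 .
\end{equation}
Both profiles are valid in the relative sense at distances from $\partial\Omega_0$ much larger than $\ell$. For the exterior one we assume
\begin{equation}\tag{K4}\label{K4}
k=a\,d^\alpha\ \text{ in }\Omega\setminus\overline{\Omega_0},\qquad\text{with $\alpha>0$ and $a$ continuous and positive on }\overline\Omega\setminus\Omega_0 .
\end{equation}

\begin{thm}\label{thm-profile}
Under \eqref{H1} and \eqref{K2}, $\|u_\mu/M_\mu-\phi\|_{L^1(\R^n)}\asymp\lambda_0-\mu$ as $\mu\uparrow\lambda_0$. If \eqref{K3} holds, then for some $\gamma>0$,
\begin{equation}\label{inner}
\Bigl|\frac{u_\mu}{M_\mu\phi}-1\Bigr|\le C\Bigl(\frac{\ell}{d}\Bigr)^\gamma\quad\text{in }\Omega_0\cap\{d\ge\ell\}.
\end{equation}
If \eqref{K4} holds and $K\subset\Omega$ is compact, then, uniformly for $x\in K\setminus\overline{\Omega_0}$,
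\begin{equation}\label{outer}
\frac{k(x)u_\mu(x)^p}{M_\mu\,I\phi(x)}\longrightarrow1\qquad\text{as }\ \frac{d(x)}{\ell_\mu}\to\infty .
\end{equation}
\end{thm}

For the fractional Laplacian we resolve the layer $\{d\lesssim\ell\}$ and compute the constants. In this case $\phi\in C^s(\R^n)$, and $\phi/d^s$ extends continuously to $\overline{\Omega_0}$ by \cite{RS1}. Its trace $b$ on $\partial\Omega_0$ is positive. Let $\nu$ be the inner unit normal of $\Omega_0$, and put $\Gamma_s=\Gamma(1+s)/\Gamma(1-s)$.

\begin{thm}\label{thm-exact}
Let $I=-(-\Delta)^s$ and $\Omega_0\Subset\Omega$, assume \eqref{K2} and \eqref{K4}, and put $q=\alpha+(p+1)s$. There is a unique continuous $V:\R\to(0,\infty)$, bounded on $(-\infty,0]$, such that
\begin{equation}\label{layer}
-(-\Delta)^sV=(y^-)^\alpha V^p\ \text{ in }\R,\qquad \lim_{y\to+\infty}y^{-s}V(y)=1 .
\end{equation}
For $z\in\partial\Omega_0$ and $\ell_z=(t\,a(z)b(z)^{p-1})^{-1/q}$, as $\mu\uparrow\lambda_0$,
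\[
\frac{u_\mu(z+\ell_zy)}{M_\mu\,b(z)\,\ell_z^s}\to V(y\cdot\nu(z))\quad\text{locally uniformly in }\R^n.
\]
Moreover, $M_\mu$ is asymptotically equivalent to
\[
\Bigl(\frac{\Theta}{\eps}\Bigr)^{\frac p{p-1}}\ \text{ if }q<p,\qquad
\Bigl(\frac{\Theta|\log\eps|}{\eps}\Bigr)^{\frac p{p-1}}\ \text{ if }q=p,\qquad
\Bigl(\frac{\Theta}{\eps}\Bigr)^{\frac q{p-1}}\ \text{ if }q>p,
\]
where
\[
\Theta\,\|\phi\|_{L^2}^2=
\begin{cases}
\displaystyle\int_{\Omega\setminus\Omega_0}(I\phi)^{1+1/p}\,k^{-1/p}\,dx&\text{if }q<p,\\[3mm]
\displaystyle\int_{\partial\Omega_0}(\Gamma_sb)^{1+1/p}\,a^{-1/p}\,dS&\text{if }q=p,\\[3mm]
\displaystyle\Gamma_s\int_0^\infty\frac{V(-y)}{y^s}\,dy\int_{\partial\Omega_0}b^{2-(p-1)/q}\,a^{-1/q}\,dS&\text{if }q>p.
\end{cases}
\]
\end{thm}

Thus the whole exterior region determines the rate when $q<p$, and the layer alone determines it when $q>p$. Formally $s=1$ gives $q>p$, so the first two regimes are nonlocal effects.

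One might hope to replace $\asymp$ by an asymptotic equivalence in Theorem~\ref{thm-power}(i). This is impossible in the class \eqref{H1}.

\begin{prop}\label{prop-osc}
Let $\Omega_0=B_1$, $\Omega=B_3$ and $k=(|x|-1)_+^\alpha$, where $\alpha>0$ and $\alpha+(p+1)s<p$. There is an operator satisfying \eqref{H1}, with $\phi\asymp d^s$, such that for some $c_1,c_2>0$,
\[
\eps M_\mu^{1-1/p}=c_1+c_2\sin\log|\log\eps|+o(1)\qquad\text{as }\mu\uparrow\lambda_0 .
\]
\end{prop}

We have not decided whether the logarithmic factor in \eqref{main2} can be removed when $\Phi^+/\Phi^-$ is unbounded.

Let us relate these results to earlier work. For the Laplacian, blow-up at the upper endpoint was analyzed in \cite{GGLS,LS,DH}, and for fully nonlinear local operators in \cite{BGL}. The link between this blow-up and the variation of the eigenvalue with the domain goes back to L\'opez-G\'omez--Sabina de Lis \cite{LS}. Profiles for integrable kernels were found by Garc\'ia-Meli\'an--Rossi \cite{GR}. For the fractional Laplacian and $p$-Laplacian, the existence interval was obtained in \cite{Kl} and \cite{CSW}, and the latter also proves blow-up. The closest work is \cite{GK}, on which we build. We know of no earlier determination of the rate of $M_\mu$ for a singular kernel, including the fractional Laplacian.

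For a linear operator one can compute $\eps$ by testing the equation with $\phi$. An Isaacs operator has no adjoint, and we use translation invariance instead. Heuristically, at distance $r$ outside the sanctuary $u_\mu/M_\mu$ has size $\theta(r)\Phi(r)$. This mass acts on the interior like an outward displacement of $\partial\Omega_0$ by $\theta(r)\,dr$, and a displacement by $\D$ lowers the eigenvalue by an amount of order $\D$. We make this rigorous with barriers built from translates of $\phi$, one for each dyadic scale. Envelopes of translates are a classical device in free boundary theory \cite{Ca}. Our local comparison tool, Lemma~\ref{lem-sign}, combines the local maximum principle of Caffarelli--Silvestre \cite{CS2} with the use of tails in \cite{Si,RS3}. Deriving monotonicity near the boundary from such a lemma is in the spirit of \cite{CRS}.

Section~\ref{s2} contains the comparison tool and boundary estimates for $\phi$. The barriers are constructed in Section~\ref{s3}, and the theorems are proved in Section~\ref{s4}. Appendix~\ref{appA} compares the decay of $\phi$ at different boundary points, and Appendix~\ref{appB} proves Proposition~\ref{prop-osc}.

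\section{Preliminaries and boundary estimates}\label{s2}
Constants $c,C$ never depend on $\mu$, on a boundary point, or on a scale. The letter $\gamma\in(0,1)$ denotes a small exponent that may decrease from line to line. Unless stated otherwise, radii are bounded by a fixed constant. We write $\rho$ for the signed distance to $\partial\Omega_0$, positive in $\Omega_0$, so that $d=|\rho|$.

\subsection{Viscosity framework}
Inequalities are understood in the viscosity sense of \cite[Definition~2.1]{GK}: the operator is evaluated on the function that equals the test function near the contact point and the solution elsewhere. Any neighborhood on which the test function stays on the correct side may serve as the patch. Let $\M^\pm$ be the Pucci operators of the class \eqref{H1}, so that $\M^-(w_1-w_2)\le Iw_1-Iw_2\le\M^+(w_1-w_2)$ for smooth functions. We use the following form of this inequality \cite[Lemma~5.8]{CS1} without further comment. If $w_1,w_2$ are bounded and continuous, and $Iw_1\ge f_1$, $Iw_2\le f_2$ in an open set with $f_1,f_2$ continuous, then $\M^+(w_1-w_2)\ge f_1-f_2$ there. Also, if $W_1,W_2\ge0$ vanish near $x$, then
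\begin{equation}\label{far}
\M^+(W_1-W_2)(x)\le2\int\frac{\Lambda W_1(y)-\lambda W_2(y)}{|x-y|^{n+2s}}\,dy .
\end{equation}

Tails are measured by
\[
P_rw=\omega_r*w,\qquad\omega_r(y)=(r^2+|y|^2)^{-(n+2s)/2}.
\]
For $w\ge0$, the quantity $P_rw(x)$ changes by a bounded factor when $r$ changes by a bounded factor or $x$ moves by $O(r)$. Moreover,
\begin{equation}\label{Pprop}
|D^mP_rw|\le Cr^{-m}P_rw\quad(m=1,2),\qquad P_r(\sigma^{2s}P_\sigma w)\le CP_rw\quad(\sigma\le r).
\end{equation}
If $\M^+w\ge-f$ and $\M^-w\le f$ in $B_{2r}(x)$ for a constant $f$, then \cite[Theorem~12.1]{CS1}, applied to a truncation of $w$, gives $\gamma_0>0$ such that
\begin{equation}\label{holder}
r^{\gamma_0}[w]_{C^{\gamma_0}(B_r(x))}\le C\Bigl(\sup_{B_{2r}(x)}|w|+r^{2s}P_r|w|(x)+r^{2s}f\Bigr).
\end{equation}

\subsection{A local comparison tool}
\begin{lem}[Sign lemma]\label{lem-sign}
Let $r>0$ and $C_0,f\ge0$, and let $Z\in C(\R^n)\cap L^\infty(\R^n)$ satisfy
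\[
\M^+Z\ge-C_0Z-f\quad\text{in }B_{2r}(x_0)\cap\{Z>0\}.
\]
There is $C_*$, depending only on $n,s,\lambda,\Lambda$ and an upper bound for $C_0r^{2s}$, such that:
\begin{enumerate}
\item[(a)] $Z\le C_*r^{2s}(P_rZ^+(x_0)+f)$ in $B_r(x_0)$;
\item[(b)] if $P_rZ^-(x_0)\ge C_*(P_rZ^+(x_0)+f)$, then $Z\le0$ in $B_r(x_0)$;
\item[(c)] if $w\in C(\R^n)\cap L^\infty(\R^n)$ satisfies $\M^-w\le C_0|w|$ in $B_{2r}(x_0)$ and $P_rw^+(x_0)\ge C_*P_rw^-(x_0)$, then $w\ge C_*^{-1}r^{2s}P_rw^+(x_0)$ in $B_r(x_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
By scaling, take $r=1$ and $x_0=0$, and write $Pw=P_1w(0)$.

(a) We may assume that $N=\max_{\overline{B_2}}(4-|x|^2)^nZ$ is positive. Let it be attained at $x_1$, and put $m=Z(x_1)$ and $h=4-|x_1|^2$. The function $N(4-|x|^2)^{-n}$ touches $Z$ from above at $x_1$. Its Hessian is bounded by $Cmh^{-2}$ in $B_{\eta h}(x_1)$ for $\eta\le1/16$. Patching on this ball and using \eqref{far}, we get
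\[
-C_0m-f\le C\eta^{2-2s}h^{-2s}m-c(\eta h)^{-2s}m+C(\eta h)^{-n-2s}PZ^+ .
\]
For a small fixed $\eta$ this gives $N=h^nm\le C(PZ^++f)$. Hence $Z\le m_1:=C(PZ^++f)$ in $\overline{B_{3/2}}$.

(b) Suppose that $Z>0$ somewhere in $B_1$, so that $m_1>0$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_{5/4}$. Then $Z-m_1\chi$ has a positive maximum $m_2$ over $\overline{B_{3/2}}$, at a point $x_1\in B_{5/4}$. The function $W=Z-m_2-m_1\chi$ satisfies $W^+\le Z^+\one_{\R^n\setminus B_{3/2}}$ and $W^-\ge Z^-$. We test with $m_2+m_1\chi$ on a small ball around $x_1$ in which $Z>0$. By \eqref{far},
\[
-C_0m_1-f\le Cm_1+CPZ^+-cPZ^-.
\]
This contradicts the hypothesis if $C_*$ is large.

(c) Apply (b) to $Z=m-w$ with $m=cPw^+$, $f=C_0m$ and $c$ small. This is possible because $PZ^+\le Cm+Pw^-$ and $PZ^-\ge Pw^+-Cm$. Finally increase $C_*$.
\end{proof}

\subsection{The principal eigenfunction near the boundary}
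We use the smooth positive functions
\[
\psi_r=r^{2s}P_r\phi ,
\]
and we write $\psi_d$ for $x\mapsto\psi_{d(x)}(x)$. Note that $\psi_r\le C$, and that $P_r\phi\ge c$ on bounded sets.

\begin{lem}[Harnack-type estimates]\label{lem-harnack}
Let $0<\sigma\le r$.
\begin{enumerate}
\item[(a)] In $\R^n$, $\phi\le C\psi_r$ and $\psi_\sigma\le C\psi_r$. In $\Omega_0$, $\phi\asymp\psi_d\ge cd^{2s}$. For $x\notin\overline{\Omega_0}$, $I\phi(x)\asymp P_{d(x)}\phi(x)$.
\item[(b)] If $d(x)\le\sigma$, then $\psi_\sigma(x)\le C(\sigma/r)^\gamma\psi_r(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first bound is Lemma~\ref{lem-sign}(a). The second follows from it by splitting the integral defining $\psi_\sigma(x)$ at $|y-x|=r$. The lower bound in $\Omega_0$ is Lemma~\ref{lem-sign}(c) with radius $d(x)/2$. The last claim follows from \eqref{H1}.

(b) We may assume that $x=z\in\partial\Omega_0$ and that $r$ is small. Put $r_j=2^{-j}r$ and $m_j=N2^{-\gamma j}\psi_r(z)$. We show that $\phi\le m_j$ in $B_{r_j}(z)$. This suffices, since $\psi_\sigma(z)\asymp\phi(z+\sigma\nu(z))$.

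The case $j=0$ follows from (a) if $N$ is large. Assume the claim up to $j$, and let $Z=\phi-m_{j+1}$. Since $\phi=0$ outside $\Omega_0$, we have $r_j^{2s}P_{r_{j+1}}Z^-(z)\ge cm_{j+1}$. The induction hypothesis gives
\[
r_j^{2s}P_{r_{j+1}}Z^+(z)\le Cm_{j+1}\Bigl(\sum_{i\ge1}2^{-2si}(2^{\gamma i}-1)+\frac1N\Bigr).
\]
If $\gamma$, $1/N$ and $r$ are small, Lemma~\ref{lem-sign}(b) applies with $f=\lambda_0m_{j+1}$ and gives the claim for $j+1$.
\end{proof}

\begin{lem}[Gradient estimates]\label{lem-grad}
The function $\phi$ is locally Lipschitz in $\Omega_0$, with $|\nabla\phi|\le C_1\phi/d$, and
\begin{equation}\label{transl}
P_r|\phi(\cdot+h)-\phi|\le C\frac{|h|}{r}P_r\phi\quad\text{in }\R^n,\qquad|h|\le r .
\end{equation}
In particular, $\|\phi(\cdot+h)-\phi\|_{L^1}\le C|h|$. Moreover, there are $R_0\in(0,1)$ and $c_1>0$ such that $\rho$ is $C^2$ in $\{d\le R_0\}$ and, for $z\in\partial\Omega_0$ and $e=\nu(z)$,
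\begin{equation}\label{mono}
\partial_e\rho\ge\tfrac12\ \text{ in }B_{R_0}(z),\qquad\frac{c_1}{d}\le\partial_e\log\phi\le\frac{C_1}{d}\ \text{ in }\Omega_0\cap B_{R_0}(z).
\end{equation}
The last inequalities hold almost everywhere on each line parallel to $e$.
\end{lem}
\begin{proof}
Fix $h\ne0$, let $w=\phi(\cdot+h)-\phi$, and let $Q<\infty$ be the supremum of $|w|\,d/(|h|\phi)$ over $\{\rho\ge8|h|\}$. By Lemma~\ref{lem-harnack}(a),
\[
|w(y)|\le C(Q+1)|h|\,\frac{\psi_{d(y)+|h|}(y)}{d(y)+|h|}\quad\text{in }\R^n,
\]
and $w=0$ in $\{\rho<-|h|\}$. Let $r\ge|h|$. Where $d\ge8r$ we have $|w|\le Q|h|\phi/r$. Where $d<8r$, Lemma~\ref{lem-harnack}(b) gives $|w|\le C(Q+1)|h|\,d^{\gamma-1}r^{-\gamma}\psi_r$. The average of $d^{\gamma-1}$ over a ball of radius $r$ is at most $Cr^{\gamma-1}$, and $\psi_r$ and $\omega_r$ are comparable to constants on such balls. Hence \eqref{Pprop} yields
\begin{equation}\label{translQ}
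P_r|w|\le C(Q+1)\frac{|h|}{r}P_r\phi .
\end{equation}
Now let $\rho(x)\ge8|h|$ and $r=d(x)/4$. In $B_{2r}(x)$ we have $\M^+w\ge-\lambda_0w\ge\M^-w$. By \eqref{holder} and \eqref{translQ}, the oscillation of $w$ on $B_{\eta r}(x)$ is at most $C\eta^{\gamma_0}(Q+1)|h|\phi(x)/r$. Since $w$ is a difference of translates, its average over this ball is at most $C|h|\phi(x)/(\eta r)$ in absolute value. Therefore $Q\le C\eta^{\gamma_0}(Q+1)+C/\eta$, and a small $\eta$ gives $Q\le C$. This proves the gradient bound and \eqref{transl}.

For the lower bound in \eqref{mono}, fix $R_1$ with $\partial_e\rho\ge1/2$ in $B_{3R_1}(z)$. Let $w=\phi(\cdot+\tau e)-\phi$ with $\tau>0$ small, and let $Z=-w-N\tau\phi$. At points of $B_{2R_1}(z)$ where $Z>0$, both $x$ and $x+\tau e$ lie in $\Omega_0$, so $\M^+Z\ge-\lambda_0Z$ there. By \eqref{transl}, $P_{R_1}Z^+(z)\le C\tau$ and $P_{R_1}Z^-(z)\ge(cN-C)\tau$. For $N$ large, Lemma~\ref{lem-sign}(b) gives $w\ge-N\tau\phi$ in $B_{R_1}(z)$.

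Let $x\in\Omega_0\cap B_{R_0}(z)$ with $R_0\le R_1/4$, let $r=d(x)/4$, and let $\tau\le r/4$. By the preceding bound,
\[
P_rw^-(x)\le N\tau P_r\phi(x)+C\|w\|_{L^1}\le C\tau P_r\phi(x).
\]
Consider the cylinder $\{x+y'+\sigma e:\ y'\perp e,\ |y'|<r,\ -12r<\sigma<0\}$. The function $\phi$ vanishes within distance $\tau$ of its base. So the integral of $w$ over it equals
\[
\int_{|y'|<r}\int_0^\tau\phi(x+y'+\sigma e)\,d\sigma\,dy'\ge c\tau r^{n-1}\phi(x).
\]
Thus $P_rw^+(x)\ge c(\tau/r)P_r\phi(x)$. If $R_0$ is small, Lemma~\ref{lem-sign}(c) gives $w(x)\ge c(\tau/r)\phi(x)$. It remains to let $\tau\downarrow0$.
\end{proof}

We fix $\delta_0=R_0/2$. By \eqref{mono}, $\Phi^\pm$ are continuous and increasing on $(0,\delta_0]$. By Lemma~\ref{lem-harnack},
\begin{equation}\label{Phi}
\Phi^-(r)\asymp\min_{\partial\Omega_0}\psi_r,\qquad\Phi^+(r)\asymp\max_{\partial\Omega_0}\psi_r .
\end{equation}
The next lemma is proved in Appendix~\ref{appA}.

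\begin{lem}[Boundary decay]\label{lem-decay}
Let $z,z'\in\partial\Omega_0$ and $r\le\delta_0$.
\begin{enumerate}
\item[(a)] $\psi_r(z')\le Cr^{-C|z-z'|}\psi_r(z)$.
\item[(b)] If $I$ is dilation invariant, the exponent $\beta(e)$ exists, is unique and is continuous in $e$. Moreover, $\psi_r(z)\asymp r^{\beta(\nu(z))}$.
\end{enumerate}
\end{lem}

\subsection{Boundary strips}
All gains and losses produced at distance of order $r$ from $\partial\Omega_0$ will be measured by one function,
\[
E_r(x)=r\int_{\partial\Omega_0}\psi_r(z)\,\omega_r(x-z)\,dS_z .
\]

\begin{lem}[Strip estimates]\label{lem-strip}
Fix $a_1<a_2$ and $\chi\in C_c^2(\R)$, let $r$ be small, and put $S=\{a_1r<\rho<a_2r\}$. With constants that may depend on $a_1,a_2,\chi$:
\begin{enumerate}
\item[(a)] $P_r(\psi_r\one_S)\asymp E_r$.
\item[(b)] The function $g=\psi_r\,\chi(\rho/r)$ satisfies $|\M^\pm g|+r^{-2s}|g|\le CE_r$.
\item[(c)] If $|h|,|h'|\le r/4$, then $P_r\bigl(|\phi(\cdot+h)-\phi(\cdot+h')|\one_{\{\rho<r\}}\bigr)\le C|h-h'|E_r/r$.
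\item[(d)] If $x\notin\overline{\Omega_0}$ and $r_j$ are distinct dyadic multiples of one number, then $\sum_jE_{r_j}(x)\le CP_{d(x)}\phi(x)$.
\item[(e)] If $z\in\partial\Omega_0$, $(1+|a_1|+|a_2|)r\le R\le R_0/8$ and $x\in B_{2R}(z)$, then
\[
\int_{S\cap B_{4R}(z)}\frac{\psi_r(y)}{|x-y|^{n+2s}}\,dy\ge cE_r(x)-C\frac rRP_R\phi(z).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by integrating in normal coordinates, because $\psi_r$ and $\omega_r$ change by bounded factors over distances $O(r)$. Since $\psi_r\asymp\phi$ in $\{r/2<\rho<r\}$, it also gives
\begin{equation}\label{Ephi}
E_r\asymp P_r\bigl(\phi\one_{\{r/2<\rho<r\}}\bigr).
\end{equation}
In (b), $|D^2g|\le Cr^{-2}\psi_r$ by \eqref{Pprop}. The increments $|y|<r$ therefore contribute at most $Cr^{-2s}\psi_r(x)\one_{\{d(x)\le Cr\}}\le CE_r(x)$, and the others are controlled by (a).

In (c), the integrand is supported in $\{d<r\}$. Cover this set by balls $B_{2r}(z_i)$, where $\{z_i\}$ is a maximal $r$-separated subset of $\partial\Omega_0$. By \eqref{transl}, the integral of the difference over $B_{2r}(z_i)$ is at most $C|h-h'|r^{n-1}\psi_r(z_i)$. Multiply by $\omega_r(x-z_i)$ and sum.

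Part (d) follows from \eqref{Ephi}, since the strips are disjoint and lie at distance at least $d(x)$ from $x$.

In (e), the integral controls the part of $E_r(x)$ coming from $\partial\Omega_0\cap B_{3R}(z)$. For the other boundary points $z'$, we have $\psi_r(z')\le C\psi_R(z')$ and $\omega_r(x-z')\le C\omega_R(z-z')$. By \eqref{Ephi}, they contribute at most $C(r/R)E_R(z)\le C(r/R)P_R\phi(z)$.
\end{proof}

\section{Sub- and supersolutions near the sanctuary}\label{s3}
In this section $t$ is a large parameter, and $\theta^\pm,\D^\pm,\ell$ are given by \eqref{defD} and \eqref{defl}. The functions $\theta^\pm$ are nonincreasing, $\theta^-=1$ on $(0,\ell]$, and $\theta^-(r)\le(\ell/r)^{2s/p}$. Consequently,
\begin{equation}\label{Dprop}
\ell+t^{-1/p}\le C\D^-\le C\ell^\gamma,\qquad\int_0^r\theta^\pm\ge\frac r{\delta_0}\D^\pm\quad(r\le\delta_0).
\end{equation}

\subsection{The supersolution}
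A minimum of translates of $\phi$ is a strict supersolution. We choose the translates so that the gain at each scale pays for an exterior tail at the same scale.

\begin{prop}[Local supersolution]\label{prop-super}
There are constants $R>0$ and $C_2\ge1$ with the following property. For each $z\in\partial\Omega_0$ and each large $t$ there is a continuous $\overline w\ge0$, supported in a fixed ball and positive on $\overline{B_{2R}(z)}$, such that:
\begin{enumerate}
\item[(I)] $I\overline w+\lambda_0\overline w\le2^{1-p}\,t\,k\,\overline w^{\,p}+C\D^-$ in $\Omega\cap B_{2R}(z)$;
\item[(II)] $\|\overline w-\phi\|_{L^1}\le C\D^-$;
\item[(III)] in $B_R(z)$,
\[
\overline w\le
\begin{cases}
(1+C(\ell/d)^\gamma)\phi&\text{where }\rho\ge\ell,\\
C\psi_\ell&\text{where }d\le4C_2\ell,\\
C\theta^-(d/4)\psi_d&\text{where }\rho<-4C_2\ell.
\end{cases}
\]
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Construction.} Put $e=\nu(z)$, $c_2=c_1/14$, $N=2C_1/c_2$ and $R=R_0/(100N)$. Let $A_0\ge1$ be a constant to be chosen, and set
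\[
C_2=A_0^{p/(2s)},\qquad r_j=2^jC_2\ell,\qquad\theta_j=A_0\theta^-(r_j)\le2^{-2sj/p}\qquad(0\le j\le J),
\]
where $R\le r_J<2R$. Define
\[
\tau_j=8r_0+\sum_{i=1}^j\theta_ir_i,\qquad m_j=\exp\Bigl(c_2\sum_{i=j+1}^J\theta_i\Bigr),\qquad F_j=m_j\phi(\cdot+\tau_je),\qquad F=\min_jF_j .
\]
Then $\tau_j\le6r_j$ for $j\ge1$, and $1\le m_j\le C$. By Lemma~\ref{lem-harnack}(a), $F\le F_0\le C\psi_{r_0}$.

Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[-2,\infty)$ and to $0$ on $(-\infty,-3]$. Put $\Psi=C_3\psi_{r_0}\chi_0(\rho/r_0)$, with $C_3$ so large that $\Psi>\max\{F,\phi\}$ in $\{\rho\ge-2r_0\}$. Let $0\le\chi\le1$ be smooth, supported in $(-4,-1/2)$ and equal to $1$ on $[-2,-1]$. For a small $\eta>0$, set
\[
G=\eta\sum_{j=1}^J\theta_j\psi_{r_j}\chi(\rho/r_j),\qquad\overline w=\min\{F,\Psi\}+G .
\]
On $\overline{B_{2R}(z)}$, the first term is positive where $\rho\ge-2r_0$, and $G$ is positive elsewhere. Until $A_0$ is chosen, all constants are independent of it.

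\emph{The gain.} Let $y\in\Omega_0\cap B_{R_0/2}(z)$ and $1\le i\le J$. We integrate \eqref{mono} from $y+\tau_{i-1}e$ to $y+\tau_ie$. On this segment $d\le7r_i$ if $\rho(y)\le r_i$, and $d\ge Nr_i$ if $\rho(y)\ge Nr_i$. Hence
\[
\log\frac{F_i(y)}{F_{i-1}(y)}\ge c_2\theta_i\ \text{ if }\rho(y)\le r_i,\qquad
\log\frac{F_i(y)}{F_{i-1}(y)}\le-\frac{c_2}2\theta_i\ \text{ if }\rho(y)\ge Nr_i .
\]
Also $F(y)\ge\phi(y)$. Fix $j\in\{0,\dots,J\}$. Within $B_{R_0/2}(z)$ we obtain
\begin{align*}
F_j\ge F_i\ge\exp(c_2\theta_i)F\quad&\text{on }\{r_i/2<\rho<r_i\}&&\text{if }1\le i\le j,\\
F_j\ge F_{i-1}\ge\exp(c_2\theta_i/2)F\quad&\text{on }\{Nr_i<\rho<2Nr_i\}&&\text{if }j<i\le J.
\end{align*}
These $J$ strips are disjoint, and $F_j-F\ge c\theta_i\psi_{r_i}$ on the $i$th one. Lemma~\ref{lem-strip}(e), with radius $R_0/8$, gives
\begin{equation}\label{gain}
\int\frac{(F_j-F)(y)}{|x-y|^{n+2s}}\,dy\ge c\sum_{i=1}^J\theta_iE_{r_i}(x)-C\sum_{i=1}^J\theta_ir_i,\qquad x\in B_{2R}(z).
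\end{equation}

\emph{Proof of} (I). Let a test function touch $\overline w$ from below at $x\in\Omega\cap B_{2R}(z)$.

Suppose first that $F_j(x)=F(x)<\Psi(x)$. Then $\rho(x)>-3r_0$, so $x+\tau_je\in\Omega_0$ and $F_j$ solves the eigenvalue equation near $x$. We have $\overline w\le F_j+G-(F_j-F)$ in $\R^n$, with equality at $x$. Shrinking the patch to $x$ and using \eqref{far}, \eqref{gain} and Lemma~\ref{lem-strip}(b), we find
\[
(I\overline w+\lambda_0\overline w)(x)\le(C\eta-c)\sum_i\theta_iE_{r_i}(x)+C\sum_i\theta_ir_i .
\]
We fix $\eta$ so that $C\eta\le c$. Since $\sum_i\theta_ir_i\le2A_0\D^-$, (I) holds at $x$.

Suppose next that $\Psi(x)\le F(x)$. Then $x\notin\overline{\Omega_0}$, and $\sigma=d(x)$ lies in $[r_j,2r_j]$ for some $1\le j\le J$. The $C^2$ function $\Psi+G$ lies above $\overline w$ and equals it at $x$. By \eqref{Pprop} and Lemma~\ref{lem-harnack}(a), $\M^+\Psi(x)+\lambda_0\Psi(x)\le CP_\sigma\phi(x)$. Here we use that $\Psi$ vanishes in $B_{\sigma/2}(x)$ when $\sigma>6r_0$. Lemma~\ref{lem-strip}(b),(d) gives the same bound for $G$. Thus
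\[
(I\overline w+\lambda_0\overline w)(x)\le CP_\sigma\phi(x).
\]
On the other hand, \eqref{K3}, \eqref{Phi} and \eqref{defD} give
\[
tk(x)\overline w(x)^p\ge t\kappa(r_j)\bigl(\eta\theta_j\psi_{r_j}(x)\bigr)^p\ge c\,\eta^p\theta_j^p\,t\kappa(r_j)r_j^{2s}\Phi^-(r_j)^{p-1}P_\sigma\phi(x)=c\,\eta^pA_0^pP_\sigma\phi(x).
\]
We fix $A_0$ large, and (I) follows.

\emph{Proof of} (II). The function $\min\{F,\Psi\}$ lies between $\min\{\phi,\min_j\phi(\cdot+\tau_je)\}$ and $\phi(\cdot+\tau_Je)$. Telescoping and using Lemma~\ref{lem-grad}, its $L^1$ distance from $\phi$ is at most $C\tau_J\le C\D^-$. Also $\|G\|_{L^1}\le C\sum\theta_jr_j\le C\D^-$.

\emph{Proof of} (III). The last two bounds follow from $\overline w\le\Psi+G$, and the second implies the first where $\ell\le\rho\le4r_0$. Where $\rho>4r_0$, choose $j$ with $r_j\le\sqrt{r_0d}<2r_j$. Then $m_j\le1+C(\ell/d)^{s/p}$ and $\tau_j\le C\sqrt{\ell d}$. By \eqref{mono},
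\[
\overline w\le F_j\le m_j\exp(C_1\tau_j/d)\,\phi\le(1+C(\ell/d)^\gamma)\phi .\qedhere
\]
\end{proof}

\subsection{The subsolution}
Here the roles are reversed: an exterior tail pays for increasing the translation from one scale to the next.

\begin{prop}[Effect of an exterior tail]\label{prop-sub}
There is $\sigma_0\in(0,1/4)$ with the following property. Let $z\in\partial\Omega_0$, $R\le R_0/8$ and $J\ge1$. For $1\le j\le J$, let $r_j=2^{j-J}\sigma_0R$ and $\theta_j\in[0,1]$. Suppose that $f\ge0$ is a constant and that $w$ is continuous, with $\phi\le w\le2$ in $\R^n$ and
\[
Iw+\lambda_0w\le f\ \text{ in }\Omega_0,\qquad w\ge\theta_j\psi_{r_j}\ \text{ in }\{-2r_j<\rho<-r_j\}\cap B_{4R}(z).
\]
Then
\[
f+\|w-\phi\|_{L^1}\ge cR^{n+2s-1}\sum_{j=1}^J\theta_jr_j ,
\]
where $c$ is independent of $z$, $R$, $J$ and the $\theta_j$.
\end{prop}
\begin{proof}
\emph{Construction.} Let $e=\nu(z)$ and $\eta\in(0,1/8]$. Put
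\[
\tau_j=\eta\sum_{i\le j}\theta_ir_i\le r_j/4,\qquad\phi_j=\phi(\cdot+\tau_je),\qquad\phi_0=\phi .
\]
Let $0\le\chi\le1$ be smooth, supported in $(0,1)$ and equal to $1$ on $[1/2,3/4]$. Put $g_j=C_4\eta\theta_j\psi_{r_j}\chi(\rho/r_j)$. By Lemma~\ref{lem-grad}, we can fix $C_4$ so that
\begin{equation}\label{switch}
\phi_j-g_j\le\phi_{j-1}\quad\text{in }\{r_j/2\le\rho\le3r_j/4\}.
\end{equation}
Define $U_0=\phi$ and
\[
U_j=\begin{cases}\max\{U_{j-1},\phi_j-g_j\}&\text{in }\{\rho\ge r_j/2\},\\ U_{j-1}&\text{elsewhere.}\end{cases}
\]
We have $U_j\ge\phi_j$ in $\{\rho\ge r_j\}$. So \eqref{switch} shows that $U_j=U_{j-1}$ in $\{\rho\le3r_j/4\}$, and each $U_j$ is continuous. Let $U=U_J$, which vanishes outside $\Omega_0$. Let $G$ be the product of $w$ and a continuous cutoff with values in $[0,1]$, equal to $1$ in $\{\rho\le-r_1\}$ and to $0$ in $\{\rho\ge-r_1/2\}$. Set
\[
\underline w=U+G,\qquad\xi=\tau_J/R\le\sigma_0/4 .
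\]
Until $\sigma_0$ is chosen, all constants are independent of it.

\emph{The differential inequality.} We claim that, for a small fixed $\eta$,
\begin{equation}\label{subineq}
I\underline w+\lambda_0\underline w\ge-C\xi P_R\phi(z)\quad\text{in }\Omega_0\cap B_{2R}(z).
\end{equation}
At a point $x$ with $U(x)=\phi(x)$ this is clear, because $\underline w\ge\phi$. Otherwise, let $j\ge1$ be the first index with $U_j(x)=U(x)$. Then $\rho(x)>3r_j/4$ and $U(x)=\phi_j(x)-g_j(x)$.

If $\rho(y)<r_j/2$, then $U(y)\ge\phi_m(y)$, where $m$ is the last index with $r_m\le\rho(y)$, or $m=0$ if there is none. Hence, in $\R^n$,
\[
\underline w\ge\phi_j-g_j-W+G,\qquad W=\one_{\{\rho<r_j/2\}}\sum_{i\le j}|\phi_i-\phi_{i-1}|\,\one_{\{\rho<r_i\}} .
\]
Equality holds at $x$, and $\phi_j$ solves the eigenvalue equation near $x$. The support of $W$ is at distance at least $r_j/4$ from $x$. By \eqref{far} and Lemma~\ref{lem-strip}(b),(c), the terms $g_j$ and $W$ together cost at most $C\eta\sum_i\theta_iE_{r_i}(x)$. By Lemma~\ref{lem-strip}(e), the term $G$ gains at least
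\[
c\sum_i\theta_iE_{r_i}(x)-CR^{-1}P_R\phi(z)\sum_i\theta_ir_i .
\]
Fixing $\eta$ with $C\eta\le c$ proves \eqref{subineq}.

\emph{Comparison.} If $f\ge\xi P_R\phi(z)$, the conclusion is immediate, because $P_R\phi(z)\ge c$. Assume the opposite, and let $Z=(1-N\xi)\underline w-w$ with $N\sigma_0\le1$. Then $Z\le0$ outside $\Omega_0$, and
\[
\M^+Z\ge-\lambda_0Z-C\xi P_R\phi(z)\quad\text{in }\Omega_0\cap B_{2R}(z).
\]
In $\Omega_0$ we have $Z\le(U-\phi)-N\xi\phi$. Since $0\le U-\phi\le\sum_i|\phi_i-\phi_{i-1}|$, estimate \eqref{transl} gives
\[
P_RZ^+(z)\le C\xi P_R\phi(z),\qquad P_RZ^-(z)\ge(N-C)\xi P_R\phi(z).
\]
We fix $N$ large. By Lemma~\ref{lem-sign}(b), $w\ge(1-N\xi)\underline w$ in $B_R(z)$.

In the ball $B_{r_J/4}(z+\frac32r_Je)$ we have $r_J\le\rho\le2r_J$. There \eqref{mono} gives
\[
w\ge(1-N\xi)\phi_J\ge(1-N\xi)\Bigl(1+\frac{c_1\xi}{3\sigma_0}\Bigr)\phi\ge(1+\xi)\phi ,
\]
provided $\sigma_0$ is fixed small enough. Since $\phi\ge cr_J^{2s}$ in this ball, $\|w-\phi\|_{L^1}\ge c\,\xi R^{n+2s}$.
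\end{proof}

\section{Asymptotic analysis}\label{s4}
From now on $\mu$ is close to $\lambda_0$, $t=M_\mu^{p-1}$, and $v=u_\mu/M_\mu$. Then
\begin{equation}\label{eqv}
Iv+\mu v=t\,k\,v^p\ \text{ in }\Omega,\qquad0\le v\le1,
\end{equation}
and $v\to\phi$ uniformly by \eqref{GKlimits}. Evaluating the equation of $\phi$ at its maximum shows that $\lambda_0>0$, so we may assume $\mu>0$.

\subsection{An auxiliary integral estimate}
The next lemma replaces the duality argument of the linear theory. It does not use \eqref{K3}.

\begin{lem}[$L^1$ characterization of $\eps$]\label{lem-L1}
For every $m\ge0$, $\eps\le C\|v-m\phi\|_{L^1}$. Moreover, $m_*=\inf_{\Omega_0}v/\phi$ satisfies
\[
1-C\eps\le m_*\le1,\qquad\|v-m_*\phi\|_{L^1}\le C\eps .
\]
\end{lem}
\begin{proof}
Let $w=v-m\phi$ and $N=\|w\|_{L^1}$. Then
\begin{equation}\label{eqw}
\M^+w\ge-\lambda_0w+\eps v\quad\text{in }\Omega_0 .
\end{equation}
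By Lemma~\ref{lem-sign}(a), $w\le CN$ on the compact set $\{\phi\ge1/2\}$. Fix a ball $B_{2r}(x_0)$ in this set; in it $v\ge1/4$. There is $x'\in B_r(x_0)$ with $w(x')\ge-CN$. For $C'$ large, the maximum of $w-C'N|x-x'|^2$ over $\overline{B_r(x')}$ is attained at a point $x_1\in B_{r/2}(x')$ with $|w(x_1)|\le CN$. Testing \eqref{eqw} with this paraboloid on $B_{r/2}(x_1)$ gives $\eps\le CN$.

Now let $\delta>0$ and $Z=(m_*+\delta)\phi-v$. On $\{Z>0\}\subset\Omega_0$ we have $\M^+Z\ge-\lambda_0Z-\eps$. Furthermore, $\|Z^+\|_{L^1}\le C\delta$ and $\|Z^-\|_{L^1}\ge\|v-m_*\phi\|_{L^1}-C\delta$. If $\|v-m_*\phi\|_{L^1}>C\eps$ with $C$ large, then Lemma~\ref{lem-sign}(b), in a ball containing $\Omega$, gives $Z\le0$ for small $\delta$. This contradicts the definition of $m_*$.

Finally, $m_*\le1$ because $v\le1=\max\phi$. The maximum of $v$ is attained in $\{\phi\ge1/2\}$, where $v-m_*\phi\le C\eps$ by the first paragraph. Hence $1\le m_*+C\eps$.
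\end{proof}

\subsection{The blow-up rate}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
Let $R$ be as in Proposition~\ref{prop-super}. We first show that
\begin{equation}\label{faraway}
v\le Ct^{-1/p}\quad\text{in }\{\rho\le-R/2\}.
\end{equation}
Let $x_0$ belong to this set, with $v(x_0)>0$. The maximum of $v-16R^{-2}|x-x_0|^2$ over $\overline{B_{R/4}(x_0)}$ is attained at an interior point $x_1\in\Omega$ with $v(x_1)\ge v(x_0)$. Testing \eqref{eqv} there gives $t\kappa(R/4)v(x_1)^p\le C$, which proves \eqref{faraway}.

Cover $\{d\le R/2\}$ by finitely many balls $B^i=B_R(z_i)$ with $z_i\in\partial\Omega_0$, and let $\overline w_i$ be the corresponding supersolutions. Cover $\{\rho\ge R/2\}$ by finitely many further balls $B^i$ of radius $R/8$ centered in that set, and put $\overline w_i=\phi$ for these. Let $m^*$ be the least constant such that
\begin{equation}\label{mstar}
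v\le m^*\overline w_i\quad\text{in }B^i\quad\text{for every }i .
\end{equation}
It is finite, and $m^*\ge3/4$ because $v\to\phi$. By (II), \eqref{faraway} and \eqref{Dprop},
\[
\|(v-m^*\phi)^+\|_{L^1}\le Cm^*\D^- .
\]
Let $m=m^*-\D^-\ge1/2$ and $Z=v-m\overline w_i$. Where $Z>0$ we have $v^p\ge2^{1-p}m\overline w_i^{\,p}$. So (I) and \eqref{eqv} give
\[
\M^+Z\ge-\lambda_0Z-Cm^*\D^-\quad\text{in }2B^i\cap\{Z>0\}.
\]
Moreover, $\|Z^+\|_{L^1}\le Cm^*\D^-$ and $\|Z^-\|_{L^1}\ge\|(v-m^*\phi)^-\|_{L^1}-Cm^*\D^-$. If $\|(v-m^*\phi)^-\|_{L^1}$ exceeded a large multiple of $m^*\D^-$, Lemma~\ref{lem-sign}(b) would give $Z\le0$ in $B^i$ for every $i$. This would contradict the minimality of $m^*$. Therefore
\[
\|v-m^*\phi\|_{L^1}\le Cm^*\D^-.
\]
Since $\D^-\to0$, the constant $m^*$ is bounded. Lemma~\ref{lem-L1} now yields
\begin{equation}\label{upper}
\eps\le C\D^-,\qquad|m^*-1|\le C\D^- .\qedhere
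\end{equation}
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm-main}]
Let $x\notin\overline{\Omega_0}$, with $r<d(x)<2r$ and $B_r(x)\subset\Omega$. For a constant $m>0$ and $Z=m-v$, we have $\M^+Z\ge-Ct\kappa(4r)m^p$ in $B_r(x)\cap\{Z>0\}$. Also $Z^+\le m$, and $Z^-\ge\phi/2-m$ by Lemma~\ref{lem-L1}. Lemma~\ref{lem-sign}(b) gives $v(x)\ge m$ as soon as $m\le c\psi_r(x)$ and $t\kappa(4r)m^p\le cP_r\phi(x)$. Hence, for either choice of sign,
\begin{equation}\label{extlow}
\psi_r(x)\le C\Phi^\pm(4r)\quad\Longrightarrow\quad v(x)\ge c\,\theta^\pm(4r)\,\psi_r(x).
\end{equation}
We apply Proposition~\ref{prop-sub} to $w=v/m_*$ and $f=2\eps$. By Lemma~\ref{lem-L1}, $f+\|w-\phi\|_{L^1}\le C\eps$. For the scales $r\in\mathcal R=\{2^{-i}\sigma_0R:i\ge0\}$, monotonicity and \eqref{Dprop} give
\begin{equation}\label{dyadic}
\sum_{r\in\mathcal R}r\,\theta^\pm(4r)\ge\frac14\int_0^{8\sigma_0R}\theta^\pm\ge cR\,\D^\pm .
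\end{equation}

To prove \eqref{main1}, fix $z\in\partial\Omega_0\cap\Omega$, which exists because $\Omega$ is connected and $\Omega_0\ne\Omega$. Fix $R\le R_0/8$ with $B_{5R}(z)\subset\Omega$. The hypothesis of \eqref{extlow} with the plus sign always holds, by \eqref{Phi}. We may thus take $\theta_j=c\theta^+(4r_j)$. Letting $J\to\infty$, we get $\eps\ge c\D^+$.

To prove \eqref{main2}, take $R=1/|\log\ell|$. In \eqref{dyadic} with the minus sign, the scales $r\le\ell/8$ contribute at most $\ell/4$. The scale in $(\ell/8,\ell/4]$ contributes at least $\ell/8$. There are at most $C/R$ scales larger than $\ell/8$, so one of them satisfies
\[
r\,\theta^-(4r)\ge cR^2\D^- .
\]
For this $r$, choose $z\in\partial\Omega_0$ minimizing $\psi_r$. Since $\Omega_0\Subset\Omega$, we have $B_{5R}(z)\subset\Omega$. Since $r^{-CR}\le C$, Lemma~\ref{lem-decay}(a) gives $\psi_r\le C\Phi^-(r)$ in $\{d<2r\}\cap B_{4R}(z)$. By \eqref{extlow}, we may take $\theta_j=c\theta^-(4r)$ at this scale and $\theta_j=0$ at the others. Hence $\eps\ge cR^{n+2s+1}\D^-$. Finally, $|\log\ell|\le C|\log\D^-|$ by \eqref{Dprop}.
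\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-power}]
If $\kappa(r)\asymp r^\alpha$ and $\Phi^-(r)\asymp r^\beta$, then $\theta^-(r)\asymp\min\{1,(tr^q)^{-1/p}\}$. So $\ell\asymp t^{-1/q}$ and
\[
\D^-\asymp t^{-1/p}\ \ (q<p),\qquad\D^-\asymp t^{-1/p}\log t\ \ (q=p),\qquad\D^-\asymp t^{-1/q}\ \ (q>p).
\]
In (i) we have $\eps\asymp\D^-$ by \eqref{main1}, and we solve for $M_\mu=t^{1/(p-1)}$.

For linear $I$, $\phi$ is also the weak solution of its Dirichlet problem. The bounds $\phi\asymp d^s$ are then the $C^s$ estimate and the Hopf lemma of Ros-Oton--Weidner \cite[Theorem~1.1]{RW}. A linear operator with a homogeneous kernel annihilates $(x\cdot e)_+^s$ in the half-space \cite[Section~2]{RS2}, so $\beta(e)\equiv s$ for Isaacs operators with such kernels. For $\M^\pm$, the exponent $\beta(e)$ is constant by rotation invariance. In these two cases Lemma~\ref{lem-decay}(b) gives $\phi\asymp d^\beta$.

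In (ii), every unit vector is an inner normal of $\Omega_0$. Lemma~\ref{lem-decay}(b) therefore gives $\Phi^-(r)\asymp r^{\max\beta}$, and we use \eqref{main2}.
\end{proof}

\subsection{The two profiles}
\begin{proof}[Proof of Theorem~\ref{thm-profile}]
The first assertion is contained in Lemma~\ref{lem-L1}. By that lemma, \eqref{upper} and \eqref{Dprop}, both $m_*$ and $m^*$ equal $1+O(\ell^\gamma)$. So \eqref{inner} follows from $v\ge m_*\phi$, \eqref{mstar} and (III). Combining it with the other two bounds in (III) and with \eqref{faraway}, we also get
\begin{equation}\label{global}
|v-\phi|\le C\Bigl(\frac{\ell}{\ell+d}\Bigr)^\gamma\psi_{\ell+d}\quad\text{in }\Omega .
\end{equation}

Let $x\in K\setminus\overline{\Omega_0}$ and $\sigma=d(x)$, and let $o(\cdot)$ refer to $\sigma/\ell\to\infty$. By \eqref{global}, $v=o(\psi_\sigma(x))$ in $B_{\sigma/2}(x)$. We claim that
\begin{equation}\label{tailsmall}
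P_\sigma|v-\phi|(x)\le C(\ell/\sigma)^\gamma P_\sigma\phi(x).
\end{equation}
In $\{d\le4\sigma\}$ we have $|v-\phi|\le C(\ell/d)^\gamma\psi_\sigma$, and we average over balls of radius $\sigma$ as in the proof of \eqref{translQ}. In $\{d>4\sigma\}$ we have $|v-\phi|\le C(\ell/\sigma)^\gamma\psi_d$. Inside $\Omega_0$ we use $\psi_d\le C\phi$. Outside $\Omega_0$ we have $|x-y|\ge3d(y)/4$, so Lemma~\ref{lem-strip}(a),(d) bounds the contribution of $\psi_d\one_\Omega$ by $CP_\sigma\phi(x)+C\le CP_\sigma\phi(x)$. This proves \eqref{tailsmall}.

Fix $\eta>0$ so small, depending only on $K$, that $B_{2\eta\sigma}(x)\subset\Omega\cap B_{\sigma/2}(x)$. Let $x_1$ maximize
\[
y\mapsto v(y)-\psi_\sigma(x)\sigma^{-2}|y-x|^2
\]
over $\overline{B_{\eta\sigma}(x)}$. Then $|x_1-x|=o(\sigma)$ and $v(x_1)\ge v(x)$. Let $w$ be the patched test function on $B_{\eta\sigma/2}(x_1)$. By ellipticity and \eqref{tailsmall},
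\[
|Iw(x_1)-I\phi(x_1)|\le\bigl(C\eta^{2-2s}+o(1)\bigr)P_\sigma\phi(x).
\]
By \eqref{transl}, $I\phi(x_1)=I\phi(x)+o(P_\sigma\phi(x))$. By \eqref{K4}, $k(x_1)/k(x)\to1$. Since $I\phi(x)\asymp P_\sigma\phi(x)$, equation \eqref{eqv} gives
\[
tk(x)v(x)^p\le\bigl(1+C\eta^{2-2s}+o(1)\bigr)I\phi(x).
\]
Minimizing $v$ plus the same paraboloid gives the corresponding lower bound. Since $\eta$ is arbitrarily small and $tv^p=u_\mu^p/M_\mu$, \eqref{outer} follows.
\end{proof}

We record a special case for later use. Suppose that $\phi\asymp d^s$ and $k\asymp d^\alpha$, and put $q=\alpha+(p+1)s$. Then $t\ell^q\asymp1$, and \eqref{mstar}, (III), \eqref{faraway} and Lemma~\ref{lem-harnack} give
\begin{equation}\label{dom}
v\le Ct^{-1/p}(\ell+d)^{-(\alpha+s)/p},\qquad I\phi\le Cd^{-s}\qquad\text{in }\Omega\setminus\overline{\Omega_0}.
\end{equation}

\subsection{The fractional Laplacian}
Let $L=-(-\Delta)^s$. For equations $Lw=f$ with $w$ and $f$ continuous, viscosity and distributional solutions coincide; see \cite{FR}.

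\begin{proof}[Proof of Theorem~\ref{thm-exact}]
\emph{The layer.} Fix $z\in\partial\Omega_0$ and $e=\nu(z)$, and note that $\ell_z\asymp\ell$. Put $W_\mu(y)=v(z+\ell_zy)/(b(z)\ell_z^s)$. By \eqref{global}, $W_\mu\le C(1+|y|)^s$. Moreover,
\[
LW_\mu+\mu\ell_z^{2s}W_\mu=\frac{k(z+\ell_zy)}{a(z)\ell_z^\alpha}W_\mu^p
\]
in domains exhausting $\R^n$. By \eqref{holder}, every sequence has a subsequence converging locally uniformly to a solution $W\ge0$ of
\begin{equation}\label{layern}
LW=\bigl((y\cdot e)^-\bigr)^\alpha W^p\quad\text{in }\R^n.
\end{equation}
By \eqref{inner} and \eqref{dom}, $W$ is bounded on each half-space $\{y\cdot e\le N\}$, and $W/(y\cdot e)^s\to1$ uniformly as $y\cdot e\to+\infty$.

There is at most one such solution. Indeed, if $W_1,W_2$ are two and $\eta>0$, then $Z=(W_1-(1+\eta)W_2)^+$ is bounded and vanishes on a half-space. It satisfies $LZ\ge0$ in $\{Z>0\}$. Suppose that $m=\sup Z>0$. For small $\delta>0$, Lemma~\ref{lem-sign}(b) with $C_0=f=0$ applies to $Z-(1-\delta)m$ in all large balls $B_r(0)$. It gives $Z\le(1-\delta)m$, a contradiction. Hence $W_1\le W_2$, and by symmetry $W_1=W_2$.

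Uniqueness implies that the whole family converges, and that $W$ is invariant under translations orthogonal to $e$. So $W=V(y\cdot e)$, where $V$ solves \eqref{layer}. The function $V$ is positive by the strong maximum principle, and it is unique by the case $n=1$ of the preceding argument.

\emph{An identity.} Let $\phi_\eta$ be a mollification of $\phi$ at scale $\eta$. Since $\phi\in C^s(\R^n)$, we have $|L\phi_\eta|\le C\eta^{-s}$. So the integral of $|L\phi_\eta|$ over $\{d\le2\eta\}$ tends to zero. It follows that $L\phi_\eta$ converges in $L^1(\Omega)$ to the function equal to $-\lambda_0\phi$ in $\Omega_0$ and to the classical value $L\phi$ outside. Testing \eqref{eqv} with $\phi_\eta$ and using $k\phi=0$, we obtain
\begin{equation}\label{identity}
\eps\int_{\Omega_0}v\phi=\int_{\Omega\setminus\Omega_0}v\,L\phi .
\end{equation}
The left-hand side is $\eps(\|\phi\|_{L^2}^2+o(1))$. In one dimension $L(y_+^s)=\Gamma_s|y|^{-s}$ for $y<0$, by a Beta integral. Rescaling $\phi$ at $z$ and using dominated convergence gives
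\begin{equation}\label{Lphi}
r^sL\phi(z-r\nu(z))\to\Gamma_sb(z)\quad\text{as }r\downarrow0,\text{ uniformly in }z\in\partial\Omega_0 .
\end{equation}

\emph{The case $q<p$.} By \eqref{dom}, $t^{1/p}vL\phi\le Cd^{-q/p}$, which is integrable. By \eqref{GKlimits}, \eqref{identity} and dominated convergence, $\eps t^{1/p}\to\Theta$.

\emph{The case $q=p$.} Fix $N$ large and $\delta$ small. By \eqref{dom}, the regions $\{d\le N\ell\}$ and $\{d\ge\delta\}$ contribute $O(t^{-1/p})$ to the right-hand side of \eqref{identity}. In between, \eqref{outer} and \eqref{Lphi} show that, at $z-r\nu(z)$,
\[
vL\phi=(1+o(1))\,t^{-1/p}\,(\Gamma_sb(z))^{1+1/p}\,a(z)^{-1/p}\,r^{-1},
\]
where the error tends to zero uniformly as $N\to\infty$ and $\delta\to0$. Integrating in normal coordinates gives $\eps\sim\Theta\,t^{-1/p}|\log\ell|$. As $\ell\asymp t^{-1/p}$, it follows that $|\log\ell|\sim|\log\eps|$.

\emph{The case $q>p$.} The region $\{d\ge\delta_0\}$ contributes $O(t^{-1/p})=o(\ell)$. In the remaining region write $x=z-\ell_zy\,\nu(z)$ with $y>0$. By the convergence of $W_\mu$ and by \eqref{Lphi},
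\[
v(x)L\phi(x)\to\Gamma_sb(z)^2\,V(-y)\,y^{-s}.
\]
By \eqref{dom}, the left-hand side is at most $C(1+y)^{-(\alpha+s)/p}y^{-s}$. This is integrable on $(0,\infty)$ because $q>p$. Since $dx=(1+o(1))\ell_z\,dy\,dS_z$, dominated convergence gives $\eps t^{1/q}\to\Theta$.

In each case we conclude by substituting $t=M_\mu^{p-1}$.
\end{proof}

\appendix
\section{Comparison of boundary decay rates}\label{appA}
We call a continuous function $0\le w\le1$ \emph{admissible with normal $\nu$} if the following hold for $|x|\le R_2$ and $r\le R_2$, with fixed constants $R_2,c,C$:
\begin{enumerate}
\item[(A1)] $w(x)>0$ if $x\cdot\nu>C|x|^2$, and $w(x)=0$ if $x\cdot\nu<-C|x|^2$;
\item[(A2)] $|Iw|\le C$ in $\{w>0\}\cap B_{R_2}$;
\item[(A3)] $P_rw(0)\ge c$, $w\le Cr^{2s}P_rw(0)$ in $B_{2r}$, and $w\ge cr^{2s}P_rw(0)$ in $B_{r/4}(r\nu/2)$;
\item[(A4)] $P_r|w(\cdot+h)-w|(0)\le C|h|r^{-1}P_rw(0)$ for $|h|\le r$.
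\end{enumerate}

\begin{lem}\label{lem-tilt}
If $w_1,w_2$ are admissible with normals $\nu_1,\nu_2$, and $\sigma=|\nu_1-\nu_2|$, then $P_rw_1(0)\le Cr^{-C\sigma}P_rw_2(0)$ for $r\le R_2$.
\end{lem}
\begin{proof}
Since $c\le P_rw_i(0)\le Cr^{-2s}$, we may assume that $\sigma$ is small. Summing the last bound in (A3) over dyadic scales gives
\[
\sum_{i\ge0,\ 2^ir\le R_2}P_{2^ir}w_2(0)\le CP_rw_2(0).
\]
The partial sums therefore grow geometrically, and there is $\vartheta\in(1/2,1)$ such that $P_{2^ir}w_2(0)\le C\vartheta^iP_rw_2(0)$. Let $r_j=2^{-j}r_0$ and $p_j=P_{r_j}w_2(0)$. Then
\begin{equation}\label{geom}
p_i\le C\vartheta^{j-i}p_j\quad(i\le j),
\end{equation}
and all $p_j$ are as large as we wish if $r_0$ is small.

Put $U_j=w_2(\cdot+h_j)$ with $h_j=N_0(\sigma+r_j)r_j\nu_2$. By (A1), we can fix $N_0$ so that $U_j>0$ on $\{w_1>0\}\cap B_{2r_j}$. For small $\sigma$ and $r_0$ we have $|h_j|\le r_j/8$. We claim that
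\begin{equation}\label{indA}
w_1\le m_jU_j\ \text{ in }B_{r_j},\qquad\text{where }m_{j+1}=\bigl(1+N(\sigma+\vartheta^j)\bigr)m_j ,
\end{equation}
for suitable constants $m_0\ge1$ and $N$.

For $j=0$, apply Lemma~\ref{lem-sign}(b) to $Z=w_1-m_0U_0$, with $f=Cm_0$. We have $P_{r_0}Z^+(0)\le Cr_0^{-2s}$ and $P_{r_0}Z^-(0)\ge cm_0p_0-Cr_0^{-2s}$. It suffices to take first $r_0$ small and then $m_0$ large.

Assume \eqref{indA} up to $j$, and let $Z=w_1-m_{j+1}U_{j+1}$. Then $\M^+Z\ge-f$ in $B_{r_j}\cap\{Z>0\}$, with $f=Cm_{j+1}$. For $i\le j$,
\[
Z\le m_j|U_i-U_{j+1}|-(m_{j+1}-m_j)U_{j+1}\quad\text{in }B_{r_i},
\]
and $P_{r_i}|U_i-U_{j+1}|(0)\le C(\sigma+r_i)p_i$ by (A4). Outside $B_{r_0}$ we have $Z\le1$. We decompose $B_{r_0}$ into $B_{r_j}$ and dyadic annuli, and use \eqref{geom} together with its consequence $1\le C\vartheta^jp_j$. This gives
\[
P_{r_{j+1}}Z^+(0)+f\le C'm_j(\sigma+\vartheta^j)p_j+C(m_{j+1}-m_j).
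\]
Integrating over $B_{r_j/8}(r_j\nu_2/2)$ and using (A3), we get
\[
P_{r_{j+1}}Z^-(0)\ge c(m_{j+1}-m_j)p_j-C'm_j(\sigma+\vartheta^j)p_j .
\]
Only $C'$ depends on $r_0$. Taking $r_0$ small and then $N$ large, Lemma~\ref{lem-sign}(b) gives \eqref{indA} for $j+1$.

Finally, $m_j\le C\exp(N\sigma j)$. Evaluating \eqref{indA} at $r_j\nu_1/2$ and using (A3) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-decay}]
By Lemmas~\ref{lem-harnack} and~\ref{lem-grad}, the functions $\phi(z+\cdot)$ are admissible with normal $\nu(z)$, uniformly in $z\in\partial\Omega_0$. As $\nu$ is Lipschitz, (a) follows from Lemma~\ref{lem-tilt}.

For (b), consider the continuous function of $\beta\in(0,2s)$ given by the value of $I[(x\cdot e)_+^\beta]$ at $x=e$. By \eqref{H1}, it is negative for small $\beta$ and tends to $+\infty$ as $\beta\uparrow2s$, uniformly in $e$. So it has a zero, and all its zeros lie in a fixed compact subinterval of $(0,2s)$. If $\beta$ is a zero, translation and dilation invariance give $I[(x\cdot e)_+^\beta]=0$ in $\{x\cdot e>0\}$. Then $w=\min\{(x\cdot e)_+^\beta,1\}$ is admissible with normal $e$, and $r^{2s}P_rw(0)\asymp r^\beta$, by direct computation.

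Lemma~\ref{lem-tilt}, applied in both orders to two such functions, shows that $\beta(e)$ is unique and Lipschitz in $e$. Applied in both orders to $w$ and $\phi(z+\cdot)$ with $e=\nu(z)$, it gives $\psi_r(z)\asymp r^{\beta(\nu(z))}$.
\end{proof}

\section{An operator without a limiting constant}\label{appB}
\begin{proof}[Proof of Proposition~\ref{prop-osc}]
Let $H_1,H_2$ be bounded, even and compactly supported, with zero integral, such that $H_1=1$ and $H_2=\one_{\{|y|>2\}}$ in $B_6$. Then
\[
H_i*w(x)=\frac12\int\bigl(w(x+y)+w(x-y)-2w(x)\bigr)H_i(y)\,dy .
\]
Define $g(\xi_1,0)=0$ and
\[
g(\xi_1,\xi_2)=\xi_2\sin\log\log\bigl(3+|\xi_1/\xi_2|\bigr)\quad\text{for }\xi_2\ne0 .
\]
This function is positively $1$-homogeneous and Lipschitz, say with constant $N$. For $\zeta\in\R^2$, the function $\xi\mapsto\inf_{\sigma\ge0}\{\sigma g(\zeta)+N|\xi-\sigma\zeta|\}$ is sublinear. It lies between $g$ and $N|\xi|$, and it equals $g$ at $\zeta$. Hence $g$ is an infimum of suprema of linear forms of norm at most $N$. Consequently, with $L=-(-\Delta)^s$ and $\eta>0$ small, the operator
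\[
Iw=Lw+\eta\,g(H_1*w,H_2*w)
\]
is of Isaacs form and satisfies \eqref{H1}.

Let $(\lambda_0,\phi)$ be the principal eigenpair of $L$ in $B_1$. Since $H_2*\phi=0$ in $B_1$, it is a positive eigenpair of $I$ there. By \cite[Proposition~2.8]{GK}, it is the principal one. In particular $\phi\asymp d^s$, so \eqref{dom} holds, and $\eps\asymp t^{-1/p}$ by Theorem~\ref{thm-power}.

By \eqref{GKlimits} and \eqref{dom}, $t^{1/p}v$ converges in $L^1(B_3\setminus B_1)$ to $v_\infty=(I\phi/k)^{1/p}$, which we extend by zero. Thus, uniformly in $B_1$,
\[
H_1*v\to\int\phi,\qquad t^{1/p}H_2*v\to h:=H_2*v_\infty ,
\]
and $h$ is continuous and positive on $\overline{B_1}$. It follows that
\[
t^{1/p}g(H_1*v,H_2*v)=h\sin\log|\log\eps|+o(1)\quad\text{uniformly in }B_1 .
\]
Shrinking the patches in the definition of viscosity solution shows that
\[
Lv+\mu v=tkv^p-\eta\,g(H_1*v,H_2*v)\quad\text{in }B_3.
\]
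The argument that gave \eqref{identity} now yields
\[
\eps\int v\phi=\int_{B_3\setminus B_1}v\,L\phi+\eta\int\phi\,g(H_1*v,H_2*v).
\]
We multiply by $t^{1/p}=M_\mu^{1-1/p}$ and use dominated convergence. This proves the claim, with
\[
c_1=\|\phi\|_{L^2}^{-2}\int_{B_3\setminus B_1}v_\infty L\phi,\qquad c_2=\eta\,\|\phi\|_{L^2}^{-2}\int h\phi .\qedhere
\]
\end{proof}

\end{document}
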